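# Partial regularity of inhomogeneous incompressible viscous flows with large density variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the set where a strong solution of the 3-D inhomogeneous incompressible Navier-Stokes system can blow up. Suppose that the initial density is Hölder continuous and lies between two positive constants. Then the singular set at the first blow-up time has Hausdorff dimension at most one. Neither the velocity nor the variation of the density is assumed to be small. For a merely measurable density, we show that the flow at the blow-up time is countably bi-Lipschitz outside a set of dimension at most one. In particular, the interface between two fluids with any density ratio is still rectifiable at that time. The proof combines an averaging argument along trajectories with a local energy estimate, which rests on a De Giorgi type bound for the Stokes resolvent with rough density.

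## 1. Introduction

We study large solutions of the system

$$
{\rm (INS3D)}\qquad
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho=0,\\
\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla\Pi=f,\\
\operatorname{div}u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0)
\end{cases}
$$

in $\mathbb R^3$. The unknowns are the density $\rho$, the velocity $u$ and the pressure $\Pi$. The force $f$ is given and may be zero. Two estimates hold for data of any size: the bounds

$$0<\rho_-\le\rho\le\rho_+<\infty\tag{1.1}$$

are propagated, and the energy identity controls $u$ in $L^\infty_t(L^2)\cap L^2_t(\dot H^1)$. The system is invariant under the scaling $(\rho,u,\Pi,f)\mapsto(\rho,su,s^2\Pi,s^3f)(s^2t,sx)$.

These estimates yield global weak solutions (Simon [20], P.-L. Lions [16]). Strong solutions were constructed by Ladyzhenskaya and Solonnikov [13] for regular densities, and by Paicu, Zhang and Zhang [17] under (1.1) alone. They are global for small velocities [12, 17, 22]. Chemin and Zhang [5], extending the work [4] of Chemin and Gallagher, obtained global solutions for large velocities varying slowly in one direction, provided that the density is close to a constant.

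Global regularity cannot be expected in general. With a smooth force, blow-up already occurs for constant density, by the recent construction of OpenAI; see Lei and Ren [14]. We do not use this fact, but it leads one to ask how large a singularity can be. For constant density, Scheffer [19] and Caffarelli, Kohn and Nirenberg [3] answered this question: the singular set has zero one-dimensional measure (see also [15]). We know of no published bound of this kind for variable density. Our purpose is to prove one at the first blow-up time, for any ratio $\rho_+/\rho_-$.

**Definition 1.1.** Let $T<\infty$ and $f\in L^\infty(0,T;L^2\cap L^\infty)$. A solution of (INS3D) on $[0,T[$ is *strong* if it satisfies (1.1) and

$$u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad \nabla u\in L^1_{loc}([0,T[;L^\infty),\qquad \partial_tu,\ \nabla^2u\in L^\infty_{loc}(]0,T[;L^2).$$

A point $x$ is *regular* if $u$ is bounded on $]T-r^2,T[\times B(x,r)$ for some $r>0$. The other points form the closed *singular set* $\Sigma$.

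For $f=0$ and $u_0\in H^1$, the solution of [17] is strong on its maximal interval of existence. We denote by $\mathcal H^{\mathsf h}$ the Hausdorff measure with gauge

$$\mathsf h(r)=r\,\log^{-10}(e+1/r).$$

**Theorem 1.1.** *Let $(\rho,u)$ be a strong solution of (INS3D) on $[0,T[$, with $\rho_0$ locally Hölder continuous. Then $\mathcal H^{\mathsf h}(\Sigma)=0$. In particular, the Hausdorff dimension of $\Sigma$ is at most one. Near every point outside $\Sigma$, both $\rho$ and $u$ are Hölder continuous in space, uniformly up to time $T$.*

This follows from a statement which holds for every density satisfying (1.1). By the DiPerna-Lions theory [9], $\rho(t)$ has a limit $\rho(T)$ in $L^1_{loc}$ as $t\to T$.

**Theorem 1.2.** *Let $(\rho,u)$ be a strong solution on $[0,T[$. There are a set $Z$ with $\mathcal H^{\mathsf h}(Z)=0$ and a map $Y:\mathbb R^3\setminus Z\to\mathbb R^3$ with the following properties.*

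1. *The particle starting from $Y(x)$ tends to $x$ as $t\to T$. The set $\mathbb R^3\setminus Z$ is a countable union of sets on each of which $Y$ is bi-Lipschitz.*
2. *If $Y(x)$ is a Lebesgue point of $\rho_0$, then $x$ is a Lebesgue point of $\rho(T)$, with the same value.*
3. *If $\rho_0$ is Hölder continuous near $Y(x)$, then $x$ is regular, and $\rho$ and $u$ are Hölder continuous in space near $x$, uniformly up to time $T$. If $\rho_0$ is constant near $Y(x)$, then $\rho(T)$ is constant near $x$.*

Lions [16] asked what becomes of the boundary of a density patch. Its regularity is known to persist in two dimensions, and in three dimensions for small data or short times; see for instance [7]. Theorem 1.2 gives information at a blow-up time.

**Corollary 1.1.** *Let $\rho_0=\rho_1\mathbf 1_P+\rho_2\mathbf 1_{P^c}$, where $P$ is a Lipschitz domain and $\rho_1,\rho_2$ are any positive numbers. For a strong solution on $[0,T[$, the closed set $\Sigma\cup\operatorname{supp}\nabla\rho(T)$ is countably $2$-rectifiable.*

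Indeed, this set is contained in $Z\cup Y^{-1}(\partial P)$.

Two difficulties separate these results from [3]. First, the pressure contains the term $\partial_t(-\Delta)^{-1}\operatorname{div}(\rho u)$. Through it, a distant singularity acts instantly and with no evident time regularity. Second, the regularity of $\rho_0$ gives no a priori modulus of continuity for $\rho(t)$ as $t\to T$. The general theory of Sobolev flows [6] only controls the flow outside sets of small Lebesgue measure. For constant density, information on trajectories is deduced from partial regularity [18]. Here we have to argue in the opposite direction.

Our conclusion is weaker than that of [3] in two respects: the gauge contains a logarithm, and we do not go beyond the first blow-up time. We do not treat vacuum.

**Notations.** We write $B_r=B(0,r)$, $\langle x\rangle=1+|x|$, and $\operatorname{avg}_B$ for the mean value over $B$. The Leray projector is $\mathbb P$, and $V$ is the space of divergence free fields in $H^1$. We fix a radial $\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$ and $\int|x|^2\varphi=0$, and put $\varphi_r=r^{-3}\varphi(\cdot/r)$. In Section 4 and in Proposition 6.1, implicit constants depend only on $\rho_\pm$. Elsewhere they may also depend on $T$, on the norm of $f$, and on the norm of $u$ in $L^\infty(L^2)\cap L^2(H^1)$.

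## 2. Structure and main ideas of the proof

The density near $(T,x)$ depends on the whole history of the particles arriving there. We therefore measure the dissipation in thin tubes of fixed duration, rather than in parabolic cylinders. The tubes follow mollified flows, like the skewed cylinders of Vasseur [21]. Put

$$s_j=2^{-j},\qquad u^j=\varphi_{s_j}*u,\qquad \omega_j=(1+j)^{-17/4},\qquad \Omega_j=(1+j)^{-13/4}.$$

Let $j_0$ be a large integer, $t_0=T-s_{j_0}^2\ge T/2$ and $I=[t_0,T[$. For $j\ge j_0$, let $X_j^x$ be the trajectory of $u^j$ such that $X_j^x(T)=x$. For $j<j_0$, let $X_j^x\equiv x$.

**Definition 2.1.** We set

$$D_j(x)=\frac1{s_j}\int_I\int_{B(X_j^x(t),s_j)}|\nabla u|^2,\qquad N_j(x)=D_j(x)+\frac1{s_j}\sup_{t\in I}\int_{B(X_j^x(t),s_j)}|u|^2.$$

A point $x$ is *$j$-good* if $D_i(x)<\omega_i^2$ for $0\le i\le j$. It is *good* if it is $j$-good for all $j$.

Each $D_i$ is continuous, so the set of $j$-good points is open.

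Along a good tube, the time integral of $|\nabla u^j|$ may be very large. However, the momentum equation shows that $u^{j+1}-u^j$ is a time derivative up to quadratic terms. Averaging out these time derivatives gives the following result, proved in Section 3.

**Proposition 2.1.** *There is a constant $C$ such that, for $j_0$ large enough, the following holds whenever $j\ge j_0$ and $x$ is $(j-1)$-good.*

*(i) We have $|X_i^x-X_j^x|\le Cs_i/j_0$ on $I$ for $0\le i\le j$. Moreover $|X_j^x(t)-X_j^x(t')|\le Cs_j/j_0$ if $|t-t'|\le s_j^2$.*

*(ii) If $|X_j^y-X_j^x|\le4s_j$ at some time of $\bar I$, then $|X_j^y-X_j^x-(y-x)|\le Cs_j/j_0$ on $\bar I$.*

*(iii) For every constant $\bar\rho\in[\rho_-,\rho_+]$,*

$$\sup_{t\in I}\operatorname{avg}_{B(X_j^x(t),s_j)}|\rho(t)-\bar\rho|\le C\operatorname{avg}_{B(X_j^x(t_0),4s_j)}|\rho(t_0)-\bar\rho|+C\Omega_j.$$

By (ii), tubes with well separated endpoints are disjoint. This allows us to count the points which are not good. By (i), if $x$ is good, then $X_j^x$ converges uniformly to a trajectory $X^x$ of $u$.

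Assertion (iii) makes the density almost constant in the mean only. Large deviations on small sets, and arbitrary behaviour far from the tube, remain possible. The central step is to prove decay of the local energy in this situation.

**Proposition 2.2.** *There is $a>0$, depending only on $\rho_\pm$, such that the following holds for $j_0$ large enough. Let $x_0$ be good, and let $\rho(t_0)$ be Hölder continuous near $X^{x_0}(t_0)$. Then there are a ball $\mathcal O$ centred at $x_0$ and a constant $C_1$ such that every $x\in\mathcal O$ is good and satisfies $N_j(x)\le C_1s_j^a$ for all $j$.*

We never estimate the pressure itself. Its work is a bilinear expression in $\partial_tu$ and $u$. We decompose $u$ with the resolvent of the Stokes operator attached to the actual density. In each pair of pieces we put the time derivative on the coarser one, as in the construction of the Young integral. Section 4 provides the spatial decay of this resolvent. Section 5 controls the resulting boundary terms in time. Proposition 2.2 is proved in Section 6.

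The last ingredient is a subcritical regularity criterion, proved in the Appendix.

**Proposition 2.3.** *For $\lambda\in\,]0,1/2]$ there is $\eta_0>0$, depending on $\lambda$ and $\rho_\pm$, with the following property. Let $\mathcal Q=[t_1,T[\times B(x_0,R_0)$ with $t_1>0$. Assume that on $\mathcal Q$ the density is bounded in $L^\infty_t(C^\lambda)$ and satisfies $|\rho-\bar\rho|\le\eta_0$ for a constant $\bar\rho\in[\rho_-,\rho_+]$. Assume also that*

$$\iint_{\mathcal Q\cap([t-s^2,t]\times B(y,s))}|u|\le Cs^{4+\lambda}\qquad\text{for all }(t,y)\in\mathcal Q,\ s>0.\tag{2.1}$$

*Then $u\in L^\infty(t_1,T;C^\lambda(B(x_0,R_0/2)))$.*

## 3. The flow near good trajectories

This section is devoted to the proof of Proposition 2.1.

### 3.1. The size of the velocity

Given a curve $X$, let

$$\epsilon_i(t)^2=s_i^{-1}\int_{B(X(t),100s_i)}|\nabla u|^2,\qquad U_i(t)^2=\operatorname{avg}_{B(X(t),100s_i)}|u|^2,$$

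and suppose that

$$\|\epsilon_i\|_{L^2(I)}\lesssim\omega_i\qquad(0\le i\le j).\tag{3.1}$$

The Poincaré inequality gives $U_i\lesssim U_l+\sum_{n=l}^i\epsilon_n$ for $l\le i$. The energy bound gives $U_l\lesssim s_l^{-3/2}$. Taking $l=0$ and then $l=[i/2]$, we get

$$\|U_i\|_{L^2(I)}\lesssim1,\qquad \|U_i\|_{L^2(J)}\lesssim s_i^{1/4}+\Omega_i\lesssim\Omega_i\quad\text{if }J\subset I,\ |J|\le s_i^2.\tag{3.2}$$

We show by induction on $j\ge j_0$ that a $(j-1)$-good point $x$ satisfies

$$|X_{i+1}^x-X_i^x|\le C_0s_i/j_0\quad\text{on }I,\qquad0\le i<j.\tag{3.3}$$

For $j=j_0$, the constant curve $X\equiv x$ satisfies (3.1). Since $|u^{j_0}|\lesssim U_{j_0}$ on $B(x,50s_{j_0})$ and $\int_IU_{j_0}\lesssim s_{j_0}\Omega_{j_0}$, we obtain (3.3).

Assume now (3.3), with $C_0/j_0\le1/4$, and put $X=X_j^x$. For $8\le i\le j$ we have $B(X,100s_i)\subset B(X^x_{i-8},s_{i-8})$. For $i<8$ we use the global energy bound. Thus (3.1) and (3.2) hold with constants independent of $C_0$. Since $|\dot X|\lesssim U_j$, assertion (i) follows. It remains to prove (ii), (iii), and (3.3) for $i=j$, with constants independent of $C_0$.

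### 3.2. Correctors

The Fourier transform of $\varphi_{1/2}-\varphi$ is radial and vanishes to fourth order at the origin. By the Paley-Wiener theorem, $\varphi_{1/2}-\varphi=\Delta^2\psi$ with $\psi$ smooth and supported in $\bar B_1$. Let $K=\Delta\psi\,\mathrm{Id}-\nabla^2\psi$ and $K_i=s_i^{-1}K(\cdot/s_i)$. Convolution with $K_i$ annihilates gradients, and $K_i*\Delta u=u^{i+1}-u^i$. Hence

$$u^{i+1}-u^i=\partial_tW_i+K_i*\big(\operatorname{div}(\rho u\otimes u)-f\big),\qquad W_i=K_i*(\rho u).\tag{3.4}$$

We use this identity much as the effective flux is used for compressible flows [8].

Let $j_0\le i\le j$. Put $B^i=B(X(t),50s_i)$ and $|g|_i=\sum_{k\le2}s_i^k\|\nabla^kg\|_{L^\infty(B^i)}$. The quadratic mean of $u-\dot X$ over $B(X,100s_i)$ is $O(\sum_{n=i}^j\epsilon_n)$. So (3.4) gives

$$|W_i|_i\lesssim s_i^2U_i,\qquad |(\partial_t+\dot X\cdot\nabla)W_i|_i\lesssim\epsilon_i+s_iU_i\sum_{n=i}^j\epsilon_n+s_i^2.$$

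Every time of $I$ lies in a subinterval of length $s_i^2$. On it, we bound $|W_i|_i$ by its mean value plus its variation. By (3.1) and (3.2),

$$\sup_I|W_i|_i\lesssim s_i\Omega_i.\tag{3.5}$$

Let $\Xi_i=\mathrm{id}-W_i$ and $E_i=(\partial_t+u^{i+1}\cdot\nabla)\Xi_i-u^i\circ\Xi_i$. For $j_0$ large, $\Xi_i$ maps $B^{i+1}$ into $B^i$. By (3.4),

$$E_i(x)=u^i(x)-u^i(\Xi_i(x))+\int\big((u(y)-u^{i+1}(x))\cdot\nabla K_i\big)(x-y)\,\rho u(y)\,dy-K_i*f(x).$$

Therefore

$$s_i^{-1}|E_i|+|\nabla E_i|\lesssim U_i\epsilon_i+s_i\quad\text{on }B^{i+1},\qquad \int_I(U_i\epsilon_i+s_i)\,dt\lesssim\omega_i.\tag{3.6}$$

### 3.3. A change of variables

Define $\Theta_{j_0}=\mathrm{id}$ and $\Theta_{i+1}=\Theta_i\circ\Xi_i$. Since $\sum_{i\ge j_0}\Omega_i\lesssim1/j_0$, the chain rule and (3.5) give

$$|\nabla\Theta_i-\mathrm{Id}|\lesssim1/j_0,\qquad |\nabla^2\Theta_i|\lesssim s_i^{-1}\quad\text{on }B^i.\tag{3.7}$$

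The fields $V_i=(\partial_t+u^i\cdot\nabla)\Theta_i$ satisfy

$$V_{j_0}=u^{j_0},\qquad V_{i+1}=V_i\circ\Xi_i+(\nabla\Theta_i\circ\Xi_i)E_i.\tag{3.8}$$

Let $\ell_i(t)=\|\nabla V_i\|_{L^\infty(B^i)}$. We have $\int_I\ell_{j_0}\lesssim\omega_{j_0}$, because $|I|=s_{j_0}^2$. Moreover $\ell_{i+1}\le(1+C\Omega_i)\ell_i+C(U_i\epsilon_i+s_i)$. Consequently

$$\int_I\ell_j\,dt\lesssim1/j_0.\tag{3.9}$$

Let $X'$ be a trajectory of $u^j$ which is within $4s_j$ of $X$ at some time. As long as $|X'-X|\le5s_j$, the vector $\Theta_j(X')-\Theta_j(X)$ has time derivative $V_j(X')-V_j(X)=O(s_j\ell_j)$. By (3.7), it differs from $X'-X$ by $O(s_j/j_0)$. A continuity argument and (3.9) show that $X'-X$ varies by $O(s_j/j_0)$ on $\bar I$. This proves (ii).

For $X'=X_{j+1}^x$, we argue in the same way with $\Theta_j(\Xi_j(X'))-\Theta_j(X)$. The additional errors are $O(s_j\Omega_j)$, by (3.5), (3.6) and (3.8). This proves (3.3) for $i=j$, and fixes $C_0$.

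### 3.4. The mean oscillation of the density

Write $s=s_j$. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $]-\infty,2]$ and to $0$ on $[3,\infty[$. Put

$$\chi(t,x)=\chi_0\Big(s^{-1}|\Theta_j(t,x)-\Theta_j(t,X(t))|+4\int_{t_0}^t\ell_j\Big)$$

on $B^j$, and $\chi=0$ elsewhere. Then $\chi=1$ on $B(X,s)$, its support lies in $B=B(X,4s)$, and $|\nabla^k\chi|\lesssim s^{-k}$ for $k\le2$. The function $g=(\partial_t+u^j\cdot\nabla)\chi$ satisfies $g\le0$ and $|\nabla g|\lesssim\ell_j/s$.

The function $\sigma=|\rho-\bar\rho|$ is transported by $u$. Hence

$$\frac d{dt}\int\sigma\chi\le\int\sigma\,(u-u^j)\cdot\nabla\chi.$$

The kernel $\mathcal K=\sum_{i\ge j}K_i$ is supported in $\bar B_s$, with $\|\mathcal K\|_{L^1}\lesssim s^2$ and $\|\nabla\mathcal K\|_{L^1}\lesssim s$. Let $W=\mathcal K*(\rho u)$ and $D_t=\partial_t+u\cdot\nabla$. Summing (3.4), we find $u-u^j=D_tW+\mathcal C$, with

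$$\mathcal C(x)=\int\big((u(y)-u(x))\cdot\nabla\mathcal K\big)(x-y)\,\rho u(y)\,dy-\mathcal K*f(x).$$

Thus

$$\frac d{dt}\int\sigma(\chi-W\cdot\nabla\chi)\le\int\sigma\,(\mathcal C\cdot\nabla\chi-W\cdot D_t\nabla\chi),\tag{3.10}$$

where $D_t\nabla\chi=\nabla g-(\nabla u^j)^T\nabla\chi+(u-u^j)\cdot\nabla\nabla\chi$.

Young's inequality gives $\operatorname{avg}_B|\mathcal C|\lesssim sU_j\epsilon_j+s^2$ and $(\operatorname{avg}_B|W|^2)^{1/2}\lesssim s^2U_j$. It also gives $\operatorname{avg}_B|(\partial_t+\dot X\cdot\nabla)W|\lesssim\epsilon_j+sU_j\epsilon_j+s^2$. As for (3.5), we deduce that $\sup_I\operatorname{avg}_B|W|\lesssim s\Omega_j$.

It follows that $|\int\sigma W\cdot\nabla\chi|\lesssim s^3\Omega_j$, and that the right-hand side of (3.10) is $O(s^3(U_j\epsilon_j+s+\Omega_j\ell_j))$. Integration in time proves (iii). This ends the proof of Proposition 2.1. ∎

## 4. Weighted estimates for the Stokes resolvent with rough density

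In this section $\rho=\rho(x)$ is any measurable function satisfying (1.1). For $r>0$, let

$$a_r(v,\psi)=\int\rho\,v\cdot\psi+r^2\nabla v:\nabla\psi.$$

For $(g,G)\in L^2$, let $\Psi\in V$ solve $a_r(\Psi,\psi)=\int g\cdot\psi+rG:\nabla\psi$ for all $\psi\in V$. Put $\mathcal S_r(g,G)=(\Psi,r\nabla\Psi)$. The operator $\mathcal S_r$ is symmetric, and bounded on $L^2$ uniformly in $r$.

**Lemma 4.1.** *There is $\alpha\in\,]0,1/10]$ such that, if $(g,G)=0$ on $B(x,R)$, then $H=|\mathcal S_r(g,G)|$ satisfies*

$$\int_{B(x,\sigma)}H^2\lesssim\Big(\frac\sigma R\Big)^{1+3\alpha}\int_{B(x,R)}H^2\qquad(0<\sigma\le R).$$

What matters here is that the exponent is larger than the scale invariant exponent $1$.

*Proof.* We use the compactness method of Avellaneda and Lin [1]. By scaling, take $B(x,R)=B_1$. Let $\mathsf e=\rho|\Psi|^2+r^2|\nabla\Psi|^2$.

Consider a sequence with $r_n\to0$, $\int_{B_1}\mathsf e_n=1$ and

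$$\rho_n\Psi_n-r_n^2\Delta\Psi_n+\nabla q_n=0,\qquad\operatorname{div}\Psi_n=0\quad\text{in }B_1.$$

Normalized to have mean zero, $q_n$ is bounded in $L^2(B_1)$. It is bounded in $H^1_{loc}$, because $\Delta q_n=-\operatorname{div}(\rho_n\Psi_n)$. After extraction, $q_n\to q$ in $L^2_{loc}$, $\Psi_n\rightharpoonup\Psi$ and $\rho_n\Psi_n\rightharpoonup-\nabla q$. Testing with $\chi\Psi_n$, where $\chi\in C_c^\infty(B_1)$, gives

$$\int\chi\,\mathsf e_n=\int q_n\Psi_n\cdot\nabla\chi+O(r_n)\longrightarrow-\int\chi\,\Psi\cdot\nabla q.$$

By lower semicontinuity,

$$-\Psi\cdot\nabla q\ge\max\big(\rho_-|\Psi|^2,|\nabla q|^2/\rho_+\big)\quad\text{a.e.}$$

Hence $\Psi=-\mathsf A\nabla q$ for a measurable matrix $\mathsf A$ whose bounds and ellipticity depend only on $\rho_\pm$. Moreover $\operatorname{div}(\mathsf A\nabla q)=0$. The De Giorgi-Nash theorem [11, Theorem 8.24] and the Caccioppoli inequality give $\int_{B_{2\theta}}|\nabla q|^2\le C\theta^{1+2\nu}$ for some $\nu>0$.

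Choose $\alpha$ with $3\alpha<2\nu$, and then $\theta$ small. By contradiction, there is $r_1\in\,]0,1]$ such that $\int_{B_\theta}\mathsf e\le\theta^{1+3\alpha}\int_{B_1}\mathsf e$ whenever $r\le r_1$. We iterate this inequality down to the radius $r/r_1$.

On a ball of radius $R'\le r/r_1$ where $G=0$, the interior $H^2$ estimate for the Stokes system gives

$$\|H\|_{L^6(B_{R'/2})}\lesssim R'^{-1}\big(\|H\|_{L^2(B_{R'})}+\|g\|_{L^2(B_{R'})}\big).\tag{4.1}$$

With $g=0$, this yields decay with exponent $2$ at the remaining scales. ∎

Put $\gamma=1+\alpha/2$ and $\|g\|_w^2=\int\langle x\rangle^{-\gamma}|g|^2$. For $0\le r\le1/2$, let $\|g\|_{(r)}$ be the least $M$ such that

$$\int_{B(x,\sigma)}|g|^2\le M^2\sigma^{1+2\alpha}\langle x\rangle^{-2-4\alpha}\qquad\text{for all }x\text{ and }r\le\sigma\le\langle x\rangle/2.$$

We have

$$\|g\|_{L^2}\lesssim\|g\|_{(r)}\le\|g\|_{(0)}\lesssim\|g\|_{L^6(B_3)}+\sup_{|x|\ge3}|x|^3|g(x)|.\tag{4.2}$$

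If $r>0$ and $g$ is supported in $B_2$, then $\|g\|_{(r)}\le C_r\|g\|_{L^2}$.

**Lemma 4.2.** *For $0<r\le1/2$,*

$$\|\mathcal S_r(g,G)\|_w\lesssim\|(g,G)\|_w,\qquad\|\mathcal S_r(g,0)\|_{(0)}\lesssim\|g\|_{(r)}.$$

*Proof.* Let $A_l=\{2^l\le\langle x\rangle<2^{l+1}\}$. Lemma 4.1 and the symmetry of $\mathcal S_r$ give

$$\|\mathbf 1_{A_l}\mathcal S_r\mathbf 1_{A_{l'}}\|_{L^2\to L^2}\lesssim2^{-|l-l'|(1+3\alpha)/2}.\tag{4.3}$$

The first inequality follows by Schur's test.

Let now $\|g\|_{(r)}=1$, $R=\langle x\rangle$ and $r\le\sigma\le R/2$. Write $g=g_1+g_2$, where $g_2=g\mathbf 1_{B_{R/8}}$ if $R\ge8$ and $g_2=0$ otherwise.

For all $\sigma'\ge\sigma$ we have $\int_{B(x,\sigma')}|g_1|^2\lesssim\sigma'^{1+2\alpha}R^{-2-4\alpha}$. Decomposing $g_1$ on dyadic annuli centred at $x$ and applying Lemma 4.1, we get the required bound on $B(x,\sigma)$.

By (4.3), the $L^2(B(x,R/2))$ norm of $\mathcal S_r(g_2,0)$ is $O(R^{-1/2-\alpha})$. Since $g_2$ vanishes on this ball, Lemma 4.1 again gives the required bound.

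Radii $\sigma<r$ are handled by (4.1) with $R'=r$. ∎

For $u\in V$, we define the *filtered field* $\mathcal F_ru\in V$ by

$$a_r(\mathcal F_ru,\psi)=\int\rho\,u\cdot\psi\qquad(\psi\in V).$$

For $k\ge1$, we put

$$r_k=2^{-k},\qquad v_k=\mathcal F_{r_k}u,\qquad z_k=u-v_k,\qquad d_k=v_{k+1}-v_k.\tag{4.4}$$

We also put $b=u-\int\varphi u$, $e=\|\nabla u\|_w$ and $m=\min(e,\|u\|_w)$.

**Lemma 4.3.** *We have*

$$\|z_k\|_w\lesssim\min(m,r_ke),\qquad\|\nabla z_k\|_w+\|\nabla v_k\|_w\lesssim e,\qquad\sum_kr_k^{-2}\|z_k\|_w^2\lesssim e^2,\tag{4.5}$$

$$\|v_k\|_{L^\infty(B_2)}\lesssim r_k^{-3/2}\|u\|_w,\qquad\|\nabla v_k\|_{L^\infty(B_2)}\lesssim r_k^{-3/2}e.\tag{4.6}$$

*Moreover, for all functions $H$ and $g$,*

$$\int|H|\,|b|\,|g|\lesssim m^\alpha e^{1-\alpha}\|H\|_{(0)}\|g\|_w.\tag{4.7}$$

*Proof.* Write $r=r_k$. We have $(v_k,r\nabla v_k)=\mathcal S_r(\rho u,0)$ and $(z_k,r\nabla z_k)=\mathcal S_r(0,r\nabla u)$. So Lemma 4.2 gives the first two bounds of (4.5).

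Splitting $u$ into $\varphi_r*u$ and $u-\varphi_r*u$, the same lemma gives

$$\|z_k\|_w\lesssim r^2\|\Delta\varphi_r*u\|_w+\|u-\varphi_r*u\|_w.$$

Divided by $r|\xi|$, the symbols of these two convolutions are $O(\min(r|\xi|,(r|\xi|)^{-1}))$. We localize $u$, minus its local mean, around each unit cube and use Plancherel's theorem. This gives the third bound of (4.5).

The field $v_k$ solves $-r^2\Delta v_k+\nabla q=\rho z_k$, and $\|z_k\|_{L^6(B_3)}\lesssim e$. The interior $H^2$ and $W^{2,6}$ Stokes estimates on balls of radius $r$ give (4.6).

For (4.7), suppose first that $\int_B|H|^2\le\sigma^{1+2\alpha}$ for every ball $B$ of any radius $\sigma$. The Littlewood-Paley blocks [2] of a function $v$ then satisfy $\|H\Delta_nv\|_{L^2}\lesssim2^{n(1-\alpha)}\|\Delta_nv\|_{L^2}$. By summation,

$$\|Hv\|_{L^2}\lesssim\|v\|_{L^2}^\alpha\|v\|_{H^1}^{1-\alpha}.$$

For $R=2^l$, the Poincaré inequality on dyadic balls gives $\|b\|_{L^2(B_{2R})}\lesssim R^{1+\gamma/2}m$. We also have $\|\nabla b\|_{L^2(B_{2R})}\lesssim R^{\gamma/2}e$. Rescaling the previous inequality, we obtain

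$$\|Hb\|_{L^2(A_l)}\lesssim R^{-1-\alpha+\gamma/2}\,m^\alpha e^{1-\alpha}\|H\|_{(0)}.$$

Since $\|g\|_{L^2(A_l)}\lesssim R^{\gamma/2}\|g\|_w$ and $\gamma<1+\alpha$, the sum over $l$ converges. ∎

## 5. Weak smallness of the high frequencies

We return to the strong solution, and define $\mathcal F_r$ at each time with the density $\rho(t)$. The pieces $(\mathcal F_{r/2}-\mathcal F_r)u(t)$ are not known to be small in $L^2$ uniformly as $t\to T$, because energy might concentrate. They are uniformly small in a weaker norm.

**Lemma 5.1.** *There are $p\in\,]6/5,2[$ and $\varepsilon>0$ such that*

$$\|(\mathcal F_{r/2}-\mathcal F_r)u(t)\|_{L^2+L^p}\lesssim r^\varepsilon\qquad(T/2\le t<T,\ 0<r\le1).$$

*Proof.* Fix $t$. Let $\mathbb P_\rho$ be the orthogonal projection of $L^2(\rho(t)dx)$ onto divergence free fields. On its range, let $A$ be the self-adjoint operator associated with the Dirichlet integral. Then $\mathbb P(\rho(t)A\psi)=-\Delta\psi$ and $\mathcal F_r=(1+r^2A)^{-1}$.

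*Resolvent bounds.* Let $\arg\zeta=\pm\vartheta$, with $\vartheta<\pi/2$. The field $\Phi=\zeta(\zeta-A)^{-1}\mathbb P_\rho(g/\rho)$ solves

$$\Phi=T_\zeta\big(g/\rho_++(1-\rho/\rho_+)\Phi\big),\qquad T_\zeta=\zeta\rho_+(\zeta\rho_++\Delta)^{-1}\mathbb P.$$

The multiplier $T_\zeta$ has norm at most $1/\sin\vartheta$ on $L^2$. It is bounded on $L^4$ uniformly in $|\zeta|$. Take $\vartheta$ close to $\pi/2$ and then $p'>2$ close to $2$. By interpolation, the Neumann series converges in $\mathcal X=L^2\cap L^{p'}$. Thus $\|\Phi\|_{\mathcal X}\lesssim\|g\|_{\mathcal X}$.

*The test function.* Let $\|g\|_{\mathcal X}=1$. For $t'\le t$, put

$$\Psi(t')=e^{-(t-t')A}\,\frac{3r^2A}{(4+r^2A)(1+r^2A)}\,\mathbb P_\rho(g/\rho).$$

We have to estimate $\int g\cdot(\mathcal F_{r/2}-\mathcal F_r)u(t)=\int\rho u(t)\cdot\Psi(t)$. The Cauchy integral over the two rays gives

$$\sup_{t'}\|\Psi\|_{\mathcal X}+\|\partial_{t'}\Psi\|_{L^1(\mathcal X)}+r\|\nabla\partial_{t'}\Psi\|_{L^1(L^2)}\lesssim1.$$

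The spectral theorem gives

$$\|\nabla\Psi(t)\|_{L^2}+\|\partial_{t'}\Psi\|_{L^2(L^2)}\lesssim r^{-1},\qquad\|\Psi(t-h)\|_{L^2}\lesssim r^2/h.$$

Take $h=r^{2-\varepsilon}$, $\sigma=r^{1+\varepsilon}$ and $J=\varphi_\sigma*$. We may assume that $h\le T/4$, the lemma being trivial otherwise. On $[t-h,t]$, the equations for $u$ and $\Psi$ give

$$\frac d{dt'}\int\rho u\cdot J\Psi=\int\big(J(\rho u)-\rho(t)Ju\big)\cdot\partial_{t'}\Psi+\int J\mathbb P\big(f-\operatorname{div}(\rho u\otimes u)\big)\cdot\Psi.$$

We integrate this identity. The term at time $t-h$, the force term, and the error made by removing $J$ at time $t$ are all $O(r^\varepsilon)$.

*The density term.* We write

$$J(\rho u)-\rho(t)Ju=J\big(\rho(u-Ju)\big)+(J-1)\big(\rho(t)Ju\big)+J\big((\rho-\rho(t))Ju\big).$$

The first two terms contribute $O(\sigma/r)$. The third is bounded in $L^2$. Its $L^1$ norm is $O(h/\sigma)$, because $\rho(t')-\rho(t)$ is the divergence of a field of $L^2$ norm $O(h)$. So it contributes $O((h/\sigma)^{2/p-1})$, which is $O(r^\varepsilon)$ for small $\varepsilon$.

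*The convection term.* Let $G(t')=\int_{t'}^tJ\mathbb P\operatorname{div}(\rho u\otimes u)$. Since $\rho u\otimes u$ is bounded in $L^1$,

$$\|G\|_{L^{6/5}}\lesssim h\sigma^{-3/2}=r^{(1-5\varepsilon)/2}.$$

On the other hand, the momentum equation gives

$$\|G\|_{L^2}\lesssim1+h^{1/2}/\sigma\lesssim r^{-3\varepsilon/2}.$$

By interpolation, $\|G\|_{L^p}\lesssim r^\varepsilon$ if $\varepsilon$ is small enough. After an integration by parts in time, the convection term therefore contributes $O(r^\varepsilon)$. ∎

## 6. Decay of the local energy

### 6.1. The estimate at one scale

Let $X$ be a trajectory of $u^j$. We use the variables $(t-t_0)/s_j^2$ and $(x-X(t))/s_j$, and multiply $u$ and $f$ by $s_j$ and $s_j^3$ respectively. Keeping the same letters, we get on an interval $[0,S[$

$$\partial_t\rho+b\cdot\nabla\rho=0,\qquad\rho(\partial_tu+b\cdot\nabla u)-\Delta u+\nabla\Pi=f,\qquad b=u-\int\varphi u.\tag{6.1}$$

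The length $S$ is very large, and no constant below depends on it. At each time we use the notations of Section 4. Given a constant $\bar\rho\in[\rho_-,\rho_+]$ and an integer $L\ge1$, put

$$D=\int_0^Se^2dt,\qquad\mathcal E=D+\sup_t\|u\|_w^2,\qquad\delta^3=\sup_t\int|\rho-\bar\rho|\,\langle x\rangle^{-4}dx,$$

$$\mathcal I=\|\nabla u(0)\|_{L^2}^2+\|f\|_{L^2(L^2)}^2+\sup_t\Big(\sum_{k\ge L}\|d_k\|_{L^{6/5}(B_2)}\Big)^2.$$

**Proposition 6.1.** *For $0<\theta\le1/4$,*

$$\sup_t\int_{B_\theta}|u|^2+\int_0^S\!\!\int_{B_\theta}|\nabla u|^2\le\big(C\theta^{6/5}+CL\delta+C_\theta D^{1/2}\big)\mathcal E+C_\theta\mathcal I.$$

*Proof.* Put

$$\mathcal N=m^\alpha e^{2-\alpha}+\|f\|_{L^2},\qquad\mathcal R=me^2+e\|f\|_{L^2}.$$

By (4.5), $\sum_k\|z_k\|_w\lesssim m^{1-\alpha}e^\alpha$. Hence

$$\mathcal N\sum_k(\|z_k\|_w+\|d_k\|_w)\lesssim\mathcal R,\qquad\int_0^S\mathcal R\,dt\le D^{1/2}\mathcal E+(\mathcal I\mathcal E)^{1/2}.\tag{6.2}$$

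*Step 1. The time derivative of the filtered field.* The form $a_r$ is locally Lipschitz in time as a form on $V$. So $v_k$ is locally Lipschitz in time with values in $V$. We differentiate the identity

$$\int\rho z_k\cdot\psi=r_k^2\int\nabla v_k:\nabla\psi\qquad(\psi\in V).\tag{6.3}$$

Using (6.1) and $a_{r_k}(z_k,\psi)=r_k^2\int\nabla u:\nabla\psi$, we find

$$\partial_tv_k=-r_k^{-2}z_k+n_k,\qquad a_{r_k}(n_k,\psi)=\int(f-\rho\,b\cdot\nabla v_k)\cdot\psi+\rho z_k\cdot(b\cdot\nabla\psi).\tag{6.4}$$

Take for $\psi$ the first component of $\mathcal S_{r_k}(g,0)$. Lemma 4.2, (4.5) and (4.7) give, uniformly in $k$,

$$\Big|\int n_k\cdot g\Big|\lesssim\mathcal N\|g\|_{(r_k)},\qquad\text{and in particular}\qquad\|n_k\|_{L^{6/5}(B_2)}\lesssim\mathcal N.\tag{6.5}$$

*Step 2. The local energy of the high frequencies.* Let $\kappa=r_{k_0}$ be a dyadic number comparable to $\theta^{3/5}$. Put $z=z_{k_0}$ and $v=v_{k_0}$. By (6.1), (6.3) and (6.4),

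$$\int\rho(\partial_tz+b\cdot\nabla z)\cdot\psi+\nabla z:\nabla\psi=\int(f-\rho n_{k_0}-\rho\,b\cdot\nabla v)\cdot\psi\qquad(\psi\in V).\tag{6.6}$$

Let $0\le\phi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For a divergence free field $y$, put $Qy=\nabla\Delta^{-1}(y\cdot\nabla\phi)$. Since $y\cdot\nabla\phi$ has mean zero, we have

$$|x|^3|Qy|+|x|^4|\nabla Qy|\lesssim\|y\|_{L^1(B_2)}\qquad(|x|\ge3).$$

Therefore

$$\|Qy\|_{L^6}+\|\nabla Qy\|_{L^2}+\|Qy\|_{(0)}\lesssim\|y\|_w,\qquad\|\langle x\rangle^{\gamma/2}Qy\|_{L^2}\lesssim\|y\|_{L^{6/5}(B_2)}.\tag{6.7}$$

We take $\psi=\phi z-Qz$ in (6.6). Note that $\int\nabla z:\nabla Qz=0$. The following terms are all bounded by $C_\kappa\mathcal R$:

- $\int|z|^2|b||\nabla\phi|$, because $b$ and $z$ are $O((me)^{1/2})$ in $L^3(B_3)$ and $m\le e$;
- $\int|b||\nabla v||\phi z|$, by (4.6);
- $\int|b|(|\nabla z|+|\nabla v|)|Qz|$, by (4.7) and (6.7);
- $|\int(f-\rho n_{k_0})\cdot\psi|$, by (6.5), since $\|\psi\|_{(\kappa)}\le C_\kappa m$.

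Moreover $\int|z|^2|\Delta\phi|\lesssim\kappa^2e^2$. With $\beta(y,y')=\int\rho\,y\cdot Qy'$, we obtain

$$\frac12\frac d{dt}\int\rho\phi|z|^2+\int\phi|\nabla z|^2\le\beta(\partial_tz,z)+C\kappa^2e^2+C_\kappa\mathcal R.\tag{6.8}$$

*Step 3. The work of the pressure.* If $y$ is divergence free, we can replace $\rho$ by $\rho-\bar\rho$ in $\beta(y,y')$. So for divergence free $y$ and $y'$, Hölder's inequality and the above bounds on $Q$ give

$$|\beta(y,y')|\lesssim\delta\|y\|_w\|y'\|_w,\qquad|\beta(y,y')|\lesssim\|y\|_w\|y'\|_{L^{6/5}(B_2)}.\tag{6.9}$$

We have $z=\sum_{k\ge k_0}d_k$, and also $z=(v_k-v)+z_k$ for each $k$. Using the transport equation, we get

$$\beta(\partial_tz,d_k)=\frac d{dt}\beta(z_k,d_k)+\beta(\partial_t(v_k-v),d_k)-\beta(z_k,\partial_td_k)-\int\rho\,b\cdot\nabla(z_k\cdot Qd_k).\tag{6.10}$$

We insert (6.4) in the second and third terms on the right. Let $c_k=r_k^{-1}(\|z_k\|_w+\|z_{k+1}\|_w)$. By (6.9), the linear part of (6.4) contributes

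$$O\big(\delta\,(c_k+e\,r_k/\kappa)\,c_k\big).$$

By (4.5), the sum of these quantities over $k\ge k_0$ is $O(\delta e^2)$. The terms containing $n_{k_0}$, $n_k$ or $n_{k+1}$ contribute $O(\mathcal N(\|d_k\|_w+\|z_k\|_w))$, by (6.5), (6.7) and (6.9).

The last term of (6.10) is $O(\mathcal N\|d_k\|_w)$. This follows from (4.7), except for the part on $B_3$ where the derivative falls on $Qd_k$. That part is bounded by $C\|b\|_{L^3(B_3)}\|z_k\|_{L^6(B_3)}\|\nabla Qd_k\|_{L^2}$, which is also $O(\mathcal N\|d_k\|_w)$.

Summing over $k$ and using (6.2), we obtain

$$\Big|\int_0^t\beta(\partial_tz,z)\,dt'\Big|\lesssim\sup_{t'}\sum_{k\ge k_0}|\beta(z_k,d_k)|+\delta D+\int_0^S\mathcal R.$$

For $k<L$ we use the first bound of (6.9), and for $k\ge L$ the second. This shows that the supremum is $O(L\delta\mathcal E+(\mathcal I\mathcal E)^{1/2})$.

*Step 4. Conclusion.* We integrate (6.8). By (6.2), Young's inequality and the bound $\|z(0)\|_w^2\lesssim\mathcal I$,

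$$\sup_t\int_{B_1}|z|^2+\int_0^S\!\!\int_{B_1}|\nabla z|^2\le\big(C\kappa^2+CL\delta+C_\kappa D^{1/2}\big)\mathcal E+C_\kappa\mathcal I.$$

By (4.6), the corresponding quantity for $v$ on $B_\theta$ is $O((\theta/\kappa)^3\mathcal E)$. Both $\kappa^2$ and $(\theta/\kappa)^3$ are comparable to $\theta^{6/5}$, and the proposition follows. ∎

### 6.2. Proof of Proposition 2.2

Put $a=\alpha/4$. Let $M$ be a large integer, which will depend only on $\rho_\pm$. We take $j_0$ so large that the constant of Proposition 2.1 satisfies $C/j_0\le2^{-M}$.

Choose $J\ge j_0$ and a neighbourhood $\mathcal O_1$ of $x_0$ such that the balls $B(X_J^x(t_0),5s_J)$, for $x\in\mathcal O_1$, lie in a fixed ball where $\rho(t_0)$ is Hölder continuous. Let $x\in\mathcal O_1$ be $(n-1)$-good, with $j=n-M\ge2J$. We apply Proposition 6.1 along $X_j^x$, with

$$\theta=2^{1-M},\qquad\bar\rho=\rho(t_0,X_j^x(t_0)),\qquad L=\lceil2j/\varepsilon\rceil,$$

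where $\varepsilon$ comes from Lemma 5.1. Below, $C'$ denotes constants independent of $x$ and $n$.

For $i\le j$ we have $B(X_j^x,s_i/2)\subset B(X_i^x,s_i)$. Since $\gamma-1=2a$, it follows that

$$\mathcal E\le C\sum_{i\le j}2^{-2a(j-i)}N_i(x),\qquad D\le C\sum_{i\le j}2^{-2a(j-i)}D_i(x)\le C'\omega_j^2.$$

Negative indices are included in these sums. For them we use the global bound $N_i\lesssim s_i^{-1}$.

We apply Proposition 2.1 (iii) at the levels $j/2\le i\le j$, and use (1.1) at larger distances. This gives $\delta^3\le C'\Omega_j$, so that

$$L\delta\le C'j^{-1/12}.$$

After rescaling, Lemma 5.1 gives $\|d_k\|_{L^{6/5}(B_2)}\le C's_j^{-3/2}2^{-\varepsilon k}$. By the choice of $L$, the last term of $\mathcal I$ is at most $C's_j$. The same bound holds for the other two terms, by scaling.

Finally $B(X_n^x,s_n)\subset B(X_j^x,\theta s_j)$, by Proposition 2.1 (i). Hence there is $J_1$, independent of $x$, such that for $n\ge J_1$

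$$N_n(x)\le C\,2^{-M/5}\sum_{i\le j}2^{-2a(j-i)}N_i(x)+C's_n,\tag{6.11}$$

where $C$ depends only on $\rho_\pm$.

Since $a<1/5$, we can fix $M$ so that $C\,2^{-M(1/5-a)}\sum_{l\ge0}2^{-al}\le1/2$. By the global energy bound, there is $C_1\ge2C'$ such that $N_i\le C_1s_i^a$ for all $i<J_1$. Then (6.11) and induction show that

$$N_n(x)\le C_1s_n^a\qquad\text{whenever }x\in\mathcal O_1\text{ is }(n-1)\text{-good}.$$

Choose $J_2$ such that $C_1s_n^a<\omega_n^2$ for $n>J_2$. Since $D_n\le N_n$, every $J_2$-good point of $\mathcal O_1$ is good. These points form a neighbourhood of $x_0$, and the proposition is proved. ∎

## 7. Conclusion of the proof of the main theorems

*Proof of Theorem 1.2.* For each large $j_0$, let $\mathcal G(j_0)$ be the set of good points.

*The exceptional set.* Let $\mathcal B_j$ be the set of points which are $(j-1)$-good but not $j$-good. If $x,y\in\mathcal B_j$ and $|x-y|\ge3s_j$, then the tubes of radius $s_j$ around $X_j^x$ and $X_j^y$ are disjoint. This is obvious for $j<j_0$, and follows from Proposition 2.1 (ii) otherwise.

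The dissipation in each such tube is at least $s_j\omega_j^2$. So $\mathcal B_j$ is covered by at most $s_j^{-1}\omega_j^{-2}\int_I\|\nabla u\|_{L^2}^2$ balls of radius $3s_j$. The $\mathsf h$-content of $\mathbb R^3\setminus\mathcal G(j_0)$ is thus at most

$$\sum_{j\ge0}\frac{\mathsf h(6s_j)}{s_j\omega_j^2}\int_I\|\nabla u\|_{L^2}^2\,dt\lesssim\sum_{j\ge0}(1+j)^{-3/2}\int_I\|\nabla u\|_{L^2}^2\,dt.$$

This tends to $0$ as $j_0\to\infty$. Hence $Z=\mathbb R^3\setminus\bigcup_{j_0}\mathcal G(j_0)$ satisfies $\mathcal H^{\mathsf h}(Z)=0$.

*Assertions 1 and 2.* Let $x,y\in\mathcal G(j_0)$. If $|x-y|\le s_{j_0}$, we apply Proposition 2.1 (i) and (ii) at the level $j$ such that $s_{j+1}<|x-y|\le s_j$. Otherwise we apply (i) with $i=j_0-1$. In both cases, for $j_0$ large,

$$|X^x(t)-X^y(t)-(x-y)|\le\tfrac12|x-y|\qquad(t\in\bar I).\tag{7.1}$$

For $x\notin Z$, take the least admissible $j_0$ such that $x\in\mathcal G(j_0)$. Let $Y(x)$ be the initial position of the particle which is at $X^x(t_0)$ at time $t_0$. The flow of $u$ on $[0,t_0]$ is bi-Lipschitz, so (7.1) proves assertion 1. Assertion 2 follows by letting $t\to T$ and then $j\to\infty$ in Proposition 2.1 (iii).

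*Assertion 3.* Let $\rho_0$ be Hölder continuous near $Y(x_0)$. Then $\rho(t_0)$ is Hölder continuous near $X^{x_0}(t_0)$, and Proposition 2.2 applies. Take a small closed ball $\bar B(x_0,R)\subset\mathcal O$.

By (7.1) and the contraction principle, the image of this ball under $x\mapsto X^x(t)$ contains $B(X^{x_0}(t),R/2)$. It therefore contains $B(x_0,R/4)$ for $t$ in some interval $[t_1,T[$. On $\mathcal Q=[t_1,T[\times B(x_0,R/4)$, the formula

$$\rho(t,X^x(t))=\rho(t_0,X^x(t_0))$$

and (7.1) show that $\rho$ is uniformly Hölder continuous in space. They also show that its oscillation on $\mathcal Q$ tends to $0$ with $R$. If $\rho_0$ is constant near $Y(x_0)$, then $\rho$ is constant on $\mathcal Q$ for small $R$.

Let $(t,y)\in\mathcal Q$, with $y=X^x(t)$, and let $j\ge j_0$. By Proposition 2.1 (i), the cylinder $(I\cap[t-s_j^2,t])\times B(y,s_j/2)$ lies in the tube of radius $s_j$ around $X_j^x$. So the integral of $|u|$ over it is at most

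$$Cs_j^4N_j(x)^{1/2}\le C's_j^{4+a/2}.$$

This gives (2.1) for $\lambda\le a/2$, large radii being covered by the energy bound. We fix such a $\lambda$, not larger than the Hölder exponent of the density, and then choose $R$ small enough. Proposition 2.3 completes the proof. ∎

*Proof of Theorem 1.1.* Assertion 3 applies at every point outside $Z$. Thus $\Sigma\subset Z$ and $\mathcal H^{\mathsf h}(\Sigma)=0$.

It remains to check the Hölder continuity near a regular point $x_0$ which might belong to $Z$. Let $u$ be bounded on $\mathcal Q'=[T-r^2,T[\times B(x_0,r)$. We show that Proposition 2.1 holds near $x_0$ without any goodness assumption, in fact with $\omega_i$ and $\Omega_i$ replaced by a small multiple of $1$ and by $s_i$.

Take $j_0$ so large that, for $x\in B(x_0,r/2)$ and $i\ge j_0$, the balls used in Section 3 lie in $\mathcal Q'$. In Sections 3.2 and 3.3, the quantity $\epsilon_i$ serves only to bound the oscillation of $u$ at scale $s_i$. We may therefore replace both $\epsilon_i$ and $U_i$ by $\|u\|_{L^\infty(\mathcal Q')}$. This gives $|W_i|_i\le C's_i^2$, hence (3.7), while (3.9) is replaced by

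$$\int_I\ell_j\,dt\le C'(1+j|I|).$$

Likewise $\int_I\|E_i\|_{L^\infty}\,dt\le C's_i|I|$. By Gronwall's lemma, the flow of $u^j$ on $I$ has local Lipschitz constant at most $C's_j^{-1/4}$, once $|I|$ is small enough. For the same reason, trajectories of $u^j$ and $u^{j+1}$ which meet at some time of $\bar I$ stay within $C's_j^{3/4}$ of each other.

Comparing two trajectories of $u$ at the level $j$ given by their distance, we find that the backward flow from time $t$ to time $t_0$ is $C^{3/4}$ near $x_0$, uniformly for $t\in I$. So $\rho$ is uniformly Hölder continuous in space near $x_0$. Since $u$ is bounded, the oscillation of $\rho$ is small on a small cylinder ending at $(T,x_0)$, and (2.1) holds there trivially. Proposition 2.3 gives the Hölder continuity of $u$. ∎

## Appendix A. The proof of Proposition 2.3

Take $x_0=0$, and put $\varrho=\rho-\bar\rho$ and $\nu=1/\bar\rho$. We apply Duhamel's formula to $\mathbb P(\rho u)$, a formulation used in [5]. It gives

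$$\bar\rho\,u(t)=e^{\nu(t-t_1)\Delta}\mathbb P(\rho u)(t_1)-\mathcal M(\varrho u)(t)+\int_{t_1}^te^{\nu(t-t')\Delta}\mathbb P\big(f-\operatorname{div}(\rho u\otimes u)\big)dt',$$

where

$$\mathcal Mg(t)=\mathbb Pg(t)+\nu\int_{t_1}^te^{\nu(t-t')\Delta}\Delta\mathbb Pg\,dt'.$$

By the decay of the heat flow on dyadic blocks [2, Lemma 2.4], $\mathcal M$ is bounded on $L^\infty_t(\dot C^\lambda)$.

Fix $T'<T$, and let $\mathsf H(R)=\sup_{t_1\le t\le T'}[u(t)]_{C^\lambda(B_R)}$. This is finite because $H^2\subset C^{1/2}$. For $R_0/2\le R'<R\le R_0$, let $\chi$ be a cutoff function supported in $B_R$ and equal to $1$ on $B_{(R+R')/2}$. We split $(\rho u)(t_1)$, $\varrho u$ and $\rho u\otimes u$ by means of $\chi$ and $1-\chi$.

The $k$-th derivatives of the kernel of $e^{\nu t\Delta}\mathbb P$ are $O((|x|+\sqrt t)^{-3-k})$. By the energy bound, the parts containing $1-\chi$ therefore contribute at most $C(R-R')^{-6}$ to $\mathsf H(R')$. The same bound holds for the force and for the localized initial term.

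For the localized linear term, we have

$$[\chi\varrho u]_{C^\lambda}\le C\eta_0\mathsf H(R)+C(R-R')^{-1}\mathsf U,\qquad \mathsf U=\|u\|_{L^\infty([t_1,T']\times B_R)}.$$

By (2.1), the integral of $|\chi\rho u\otimes u|$ over any parabolic cylinder of radius $s$ is at most $C\mathsf Us^{4+\lambda}$. Decomposing the kernel dyadically, we see that the localized nonlinear term has $C^\lambda$ seminorm at most $C\mathsf U$.

Finally, interpolation with the energy bound gives $\mathsf U\le\eta\,\mathsf H(R)+C\eta^{-3/(2\lambda)}$ for $0<\eta\le1$. If $\eta_0$ is small enough, we conclude that

$$\mathsf H(R')\le\tfrac12\mathsf H(R)+C(R-R')^{-C},$$

with $C$ independent of $T'$. The iteration lemma [10, Chapter V, Lemma 3.1] then bounds $\mathsf H(R_0/2)$ independently of $T'$. ∎
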